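\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Complete minimal disks spanning Jordan curves\\ on the boundary of a convex body of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
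\maketitle

\begin{abstract}
Let $B\subset\R^3$ be a bounded strictly convex domain with $C^2$ boundary, for instance a round ball. We construct a complete minimal disk, properly immersed in $B$, which extends continuously to its boundary and is bounded by a Jordan curve of $\partial B$. This solves in $\R^3$ a problem of Alarcón, Drinovec Drnov\v sek, Forstneri\v c and López. The curves obtained are dense among all Jordan curves of $\partial B$, and every minimal disk in $B$ is a limit of these examples. The new ingredient is a procedure which removes crossings from the boundary of a minimal disk, keeping the surface a disk and its boundary on $\partial B$.
\end{abstract}

\section{Introduction}

The Calabi--Yau problem asks whether a complete minimal surface can be confined to a bounded region of $\R^3$, and how such a surface behaves at its ends. Jorge and Xavier \cite{JX} found a complete nonflat minimal disk in a slab, and Nadirashvili \cite{Na} found one in a ball. Neither construction locates the end of the surface. Martín and Morales showed that it can be sent to the boundary of a convex domain, and even close to a prescribed curve.

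\begin{theoremintro}[Martín and Morales, \cite{MM1,MM2}]
Every convex domain of $\R^3$ contains a complete properly immersed minimal disk. If the domain is bounded, regular and strictly convex, the limit set of the disk can be placed arbitrarily close, in the Hausdorff distance, to any Jordan curve of its boundary.
\end{theoremintro}

One would like the limit set to \emph{be} a Jordan curve, so that the complete disk solves a Plateau problem. Later work reached the two halves of this goal separately. Martín and Nadirashvili \cite{MN} constructed a complete minimal disk bounded by a Jordan curve of Hausdorff dimension one, but it is not proper in a given domain. Alarcón \cite{Al} constructed complete minimal surfaces which are proper in a strictly convex body and continuous up to the boundary, but their boundary curves may cross themselves. Alarcón, Drinovec Drnov\v sek, Forstneri\v c and López \cite[Theorems 1.1 and 1.2]{ADFL} extended each half to all bordered Riemann surfaces. They asked in \cite[Problem 1.3]{ADFL} whether a smoothly bounded strictly convex domain, in particular the ball, contains a complete proper minimal surface bounded by finitely many Jordan curves in its boundary. The same difficulty is left open in \cite{ADFL2}.

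We answer the question in $\R^3$. Below, $\D$ is the unit disk and $\T=\partial\D$. A domain is \emph{strictly convex} if it is convex and its boundary has positive principal curvatures. The main results are the following (see Theorem \ref{th:main} and Corollary \ref{co:plateau}).

\begin{theoremA}
Let $B\subset\R^3$ be a bounded strictly convex domain with $C^2$ boundary. There is a continuous map $X:\Db\to\overline B$ such that $X:\D\to B$ is a complete proper conformal minimal immersion and $X|_\T$ is a homeomorphism onto a Jordan curve in $\partial B$. This curve has Hausdorff dimension one. It can be chosen arbitrarily close, as a parametrized curve, to any given Jordan curve in $\partial B$.
\end{theoremA}

\begin{theoremB}
Every conformal minimal immersion $\Db\to B$ of class $C^1$ is a limit, uniformly on compact subsets of $\D$, of maps as in Theorem A. Every immersed minimal disk bounded by a Jordan curve in $\partial B$ is a limit of such maps uniformly on $\Db$.
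\end{theoremB}

The known constructions obtain completeness by winding the boundary around a very large number of small overlapping loops. A curve which is free to move in $\R^3$ is then made embedded by general position. This is impossible on the surface $\partial B$, where a transverse crossing survives every small perturbation. Cutting and reconnecting the sheets at the crossings would change the topology, and it would have to be done infinitely often. There is also an indication against Theorem A: a least area disk bounded by a Jordan curve of $\partial B$ is embedded (Meeks and Yau \cite{MY}), while a complete bounded minimal disk never is (Colding and Minicozzi \cite{CM}).

Our method removes crossings by enlarging the surface. It rests on the two lemmas of Section \ref{sec:lemmas}. Lemma \ref{lem:bridge} joins two minimal disks at a common boundary point by an explicit neck. Both edges of the neck lie on $\partial B$, and other strands of the boundary can pass between them. It belongs to the tradition of the bridge principle \cite{Wh}, which Hall \cite{Ha} used to find a nonembedded minimal disk bounded by a Jordan curve on a sphere. It needs no stability or nondegeneracy hypothesis.

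Lemma \ref{lem:uncross} is the heart of the paper. Given a loop of the boundary curve, we attach a disk whose boundary runs back along the loop. This turns the loop into a finger with a free end. The strands which cross the finger are then led around its tip by attaching further disks, as in the finger moves of low dimensional topology. All that remains are self-intersections confined to tiny isolated boxes. In Section \ref{sec:main} we alternate this lemma with the approximation theorem of \cite{ADFL}, which supplies the completeness. The boxes disappear in the limit.

As a consequence, every bounded $C^2$ domain of $\R^3$ contains a complete proper minimal disk bounded by a Jordan curve (Corollary \ref{co:smooth}). Theorem A cannot hold for all convex bodies, since a polyhedron contains no complete proper minimal disk that is continuous up to the boundary \cite{AN}. We treat only disks in $\R^3$, and we do not address other bordered Riemann surfaces.

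\section{Preliminaries and Notation}\label{sec:pre}

From now on $B$ is as in Theorem A and $S=\partial B$. We write $N_\epsilon(A)$ for the $\epsilon$-neighborhood of a set $A\subset\R^3$.

\subsection{Minimal surface background}

For $s=(s_1,s_2)\in\C^2$ put
$$\Phi(s)=\left(\tfrac12(s_1^2-s_2^2),\ \tfrac{\ii}2(s_1^2+s_2^2),\ s_1s_2\right).$$
The conformal minimal immersions of a simply connected domain $U\subset\C$ are the maps
$X=X(z_0)+\re\int_{z_0}^z\Phi(p)\,dz$, where $p:U\to\C^2\setminus\{0\}$ is holomorphic. One has
\begin{equation}\label{eq:dX}
d(X_1+\ii X_2)=\tfrac12\left(\overline{p_1^2\,dz}-p_2^2\,dz\right),\qquad dX_3=\re(p_1p_2\,dz).
\end{equation}
If $k$ is holomorphic and has no zeros, replacing $p$ by $(p_1/k,\,kp_2)$ leaves $X_3$ unchanged. This is the López--Ros transformation \cite{LR}.

The next statement is a simple case of the period dominating sprays of Alarcón and Forstneri\v c \cite{AF}.

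\begin{proposition}\label{pr:spray}
Let $z_0,z_1,\dots,z_m\in U$ be distinct. There are polynomials $\sigma_1,\dots,\sigma_N:\C\to\C^2$, vanishing at $z_0$, with the following property. For $\lambda\in\R^N$ put
$$p^\lambda=p+\sum_j\lambda_j\sigma_j,\qquad X^\lambda=X(z_0)+\re\int_{z_0}^z\Phi(p^\lambda)\,dz.$$
Then $\lambda\mapsto(X^\lambda(z_1),\dots,X^\lambda(z_m))\in\R^{3m}$ is a submersion at $\lambda=0$.
\end{proposition}

\begin{proof}
Join $z_0$ to the points $z_i$ by arcs $\alpha_i\subset U$ which meet only at $z_0$. If the statement fails, there are $v_i\in\R^3$, not all zero, such that
$\sum_i\re\int_{\alpha_i}v_i\cdot d\Phi_{p}(\sigma)\,dz=0$
for every polynomial $\sigma$ vanishing at $z_0$. By Mergelyan's theorem this holds for all continuous $\sigma$ on $\bigcup\alpha_i$ vanishing at $z_0$. So along $\alpha_i$ the vector $v_i$ annihilates the image of $d\Phi_p$, which is the plane $\{w\in\C^3: w\cdot\Phi(p)=0\}$. Thus $v_i$ is a multiple of the null vector $\Phi(p)$. As it is real, $v_i=0$, a contradiction.
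\end{proof}

\subsection{Disks in a convex body}

Let $f$ be the square of the gauge function of $B$ about an interior point. Then $B=\{f<1\}$, the function $f$ is $C^2$ away from that point, and $f(x)-c_0|x|^2$ is convex for some $c_0>0$.

A \emph{disk in $B$} is a continuous map $X:\Db\to\R^3$ which is a conformal minimal immersion on $\D$ and satisfies $X(\T)\subset S$. Its \emph{trace} is the curve $X|_\T$. Since $f\circ X$ is strictly subharmonic, $X$ maps $\D$ properly into $B$. If $X$ is $C^1$ on $\Db$, then Hopf's lemma gives $\partial_r(f\circ X)>0$ on $\T$. We shall use that
\begin{equation}\label{eq:arc}
\text{the trace is not constant on any arc of $\T$.}
\end{equation}
Otherwise $X$ would extend across the arc by reflection, and conformality would force $dX=0$ along it. The holomorphic derivative of $X$ would then vanish identically.

\begin{theorem}[{\cite[Theorem 1.2]{ADFL}}]\label{th:adfl}
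Let $X:\Db\to\overline B$ be a conformal minimal immersion of class $C^1$.
\begin{enumerate}[\rm (a)]
\item If $X(\Db)\subset B$, then $X$ is a limit, uniformly on compact subsets of $\D$, of disks in $B$ which are complete on $\D$.
\item If $X(\T)\subset S$, then $X$ is a limit of such disks uniformly on $\Db$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:plateau}
For every $C^2$ Jordan curve $C\subset S$ there is a disk in $B$ which is a $C^1$ immersion of $\Db$ and maps $\T$ bijectively onto $C$.
\end{theorem}

This is classical. The Douglas--Radó solution is $C^1$ up to the boundary \cite{Ni} and has no interior branch points \cite{Os,Gu}. Boundary branch points are excluded by Hopf's lemma.

We also need a fact on conformal maps \cite[Corollary 2.4 and Theorem 2.11]{Po}. Let $\Omega_j$ be uniformly bounded Jordan domains which converge to a Jordan domain $\Omega$ in the sense of Carathéodory. Their normalized Riemann maps converge \emph{uniformly on $\Db$} under either of these conditions:
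\begin{enumerate}[\rm (R1)]
\item $\partial\Omega_j\to\partial\Omega$ uniformly, for suitable parametrizations;
\item for each $\epsilon>0$ there is $\delta>0$ such that, for large $j$, any two points of $\C\setminus\Omega_j$ at distance less than $\delta$ lie in a continuum in $\C\setminus\Omega_j$ of diameter less than $\epsilon$.
\end{enumerate}

\subsection{Admissible disks}

A disk $X$ in $B$ is \emph{admissible} if $X=\widehat X\circ\varphi$, where
\begin{itemize}
\item $\varphi$ maps $\D$ conformally onto a Jordan domain $\Omega$ with $C^2$ boundary;
\item $\widehat X$ is a conformal minimal immersion of a neighborhood of $\overline\Omega$, transverse to $S$ along $\partial\Omega$.
\end{itemize}
By Kellogg's theorem, $X$ is then a $C^1$ immersion of $\Db$. Its trace is a regular $C^2$ curve after reparametrization.

Disks $X_j$ with traces $\gamma_j$ converge \emph{regularly} to a disk $X$ with trace $\gamma$ if $X_j\to X$ uniformly and $\gamma_j\circ\psi_j\to\gamma$ in $C^1$, for some homeomorphisms $\psi_j$ of $\T$ tending to the identity. A trace is \emph{generic} if its only multiple points are finitely many transverse double points.

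\begin{proposition}\label{pr:move}
Let $X$ be admissible, with trace $\gamma$.
\begin{enumerate}[\rm (a)]
\item Let $\zeta_1,\dots,\zeta_m\in\T$ be distinct, and let $y_i^j\in S$ tend to $\gamma(\zeta_i)$ as $j\to\infty$. Then there are admissible disks $X_j\to X$, converging regularly, with $\gamma_j(\psi_j(\zeta_i))=y_i^j$ for large $j$.
\item $X$ is a regular limit of admissible disks with generic traces.
\end{enumerate}
\end{proposition}

\begin{proof}
Deform $\widehat X$ as in Proposition \ref{pr:spray}, with $z_0\in\Omega$. For small $\lambda$, the preimage of $S$ near $\partial\Omega$ is a $C^2$ Jordan curve, which tends to $\partial\Omega$ in $C^1$ as $\lambda\to0$. By (R1) we obtain admissible disks converging regularly to $X$. For (a), take $z_i=\varphi(\zeta_i)$ and solve $\widehat X^\lambda(z_i)=y_i^j$.

For (b), choose $c>0$ such that all these maps are injective on subsets of diameter at most $c$ near $\partial\Omega$. By compactness, one finite family of polynomials gives the submersion property at all pairs and triples of points near $\partial\Omega$ whose mutual distances are at least $c$. The diagonals of $S^2\subset\R^6$ and $S^3\subset\R^9$ have codimensions $4$ and $7$. By Sard's theorem, for almost every small $\lambda$ the evaluation on pairs is transverse to the first, and the evaluation on triples misses the second. This says that the trace is generic.
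\end{proof}

\begin{proposition}\label{pr:cut}
Every disk $F$ in $B$ is a uniform limit of admissible disks. If $F$ is a $C^1$ immersion of $\Db$, the convergence can be made regular.
\end{proposition}

\begin{proof}
Place the origin at the center of the gauge and put $u=f\circ F$. Let $t\nearrow1$ so that $t^2$ is a regular value of $u$, and let $\Omega_t$ be the component of $\{u<t^2\}$ containing $0$. By the maximum principle these are Jordan domains, and they exhaust $\D$. If $\varphi_t$ is the normalized Riemann map of $\Omega_t$, then $t^{-1}F\circ\varphi_t$ is admissible. We must show that $\varphi_t$ tends to the identity uniformly.

The set $\D\setminus\Omega_t$ lies in an annulus whose width tends to zero. So each of its points is joined, by a short path outside $\Omega_t$, to a point $q$ with $u(q)>t^2$. The function $v=u-c_0|F-F(q)|^2$ is subharmonic. Hence the component $W$ of $\{v>t^2\}$ containing $q$ reaches $\T$. It misses $\Omega_t$, and $|F-F(q)|^2\le(1-t^2)/c_0$ on it.

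The diameters of these sets $W$ tend to zero uniformly. Otherwise a sequence of them would converge to an arc of $\T$ on which $F$ is constant, against \eqref{eq:arc}. Thus every point of $\D\setminus\Omega_t$ is joined to $\T$ by a small continuum outside $\Omega_t$, and (R2) holds.

If $F$ is $C^1$ on $\Db$, then $\partial_ru>0$ on $\T$. So $\partial\Omega_t\to\T$ in $C^1$, which gives the last assertion.
\end{proof}

\section{Preliminary Lemmas}\label{sec:lemmas}

We state both lemmas first. Lemma \ref{lem:bridge} is used only in the proof of Lemma \ref{lem:uncross}.

A \emph{frame} at $x\in S$ consists of Euclidean coordinates with origin $x$, in which the inner unit normal of $S$ is $e_3$, together with a number $\kappa\in(0,1)$. It determines two open wedges
$$K_\pm=\{\pm x_2>\kappa|x_1|\}.$$
A regular curve in $S$ through $x$ is \emph{steep} if its tangent vector at $x$ lies in $K_+\cup K_-$. It is \emph{shallow} if this vector lies outside $\overline{K_+}\cup\overline{K_-}$.

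\begin{lemma}\label{lem:bridge}
Let $X$, $Y$ be admissible disks with traces $\gamma$, $\beta$. Assume that $\gamma(\zeta_0)=\beta(\xi_0)=x$, and that both curves are steep at these parameters, for some frame at $x$. Mark finitely many parameters of $\gamma$ other than $\zeta_0$, and finitely many parameters of $\beta$ other than $\xi_0$. Then there are admissible disks $X_j$ such that:
\begin{enumerate}[\rm ({a}.1)]
\item $X_j\to X$ uniformly on compact subsets of $\Db\setminus\{\zeta_0\}$.
\item Let $R>0$, and let $A\ni\zeta_0$ and $A'\ni\xi_0$ be sufficiently short open arcs. For large $j$, the trace of $X_j$ consists of four consecutive arcs $\gamma_j,\nu_j,\beta_j,\nu_j'$. After reparametrization, $\gamma_j\to\gamma|_{\T\setminus A}$ and $\beta_j\to\beta|_{\T\setminus A'}$ in $C^1$, and the reparametrizations of $\gamma_j$ tend to the identity.
\item One of $\nu_j,\nu_j'$ lies in $K_+$ and the other in $K_-$. Both lie within distance $R$ of $x$.
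\item At the marked parameters, $\gamma_j$ and $\beta_j$ take exactly the values of $\gamma$ and $\beta$.
\end{enumerate}
\end{lemma}

A \emph{partition} $\cP$ is a subdivision of $\T$ into $3m$ consecutive closed arcs, with $m\ge10$. For $I\in\cP$, let $I^*$ be the union of $I$ and the six nearest arcs on each side. We say that $\cP$ is \emph{separating} for a curve if nonadjacent arcs of $\cP$ have disjoint images. This property is stable under uniformly small perturbations of the curve.

\begin{lemma}\label{lem:uncross}
Let $X$ be an admissible disk with trace $\gamma$, let $K\subset\D$ be compact, and let $0<\eta<1$. There are an admissible disk $\widetilde X$, with trace $\widetilde\gamma$, and a partition $\widetilde\cP$ separating for $\widetilde\gamma$, such that:
\begin{enumerate}[\rm ({b}.1)]
\item $|\widetilde X-X|<\eta$ on $K$;
\item $\diam\widetilde\gamma(I)<\eta$ for all $I\in\widetilde\cP$, and $\sum_{I\in\widetilde\cP}(\diam\widetilde\gamma(I))^{1+\eta}<1$.
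\end{enumerate}
If a partition $\cP$ separating for $\gamma$ is given, one can also arrange that:
\begin{enumerate}[\rm ({b}.1)]\setcounter{enumi}{2}
\item $\widetilde\gamma(I)\subset N_\eta(\gamma(I^*))$ for all $I\in\cP$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:bridge}}

The neck is half of a catenoid with horizontal axis. A slowly varying López--Ros transformation turns its ends until they match the tangent planes of the two disks, while its edges stay in the plane $x_3=0$.

Let $\widehat X$ on $\Omega$ and $\widehat Y$ on $\Omega'$ be as in the definition of admissibility. After affine changes of the variables $z$ and $w$, the parameters $\zeta_0$ and $\xi_0$ correspond to $z=0$ and $w=0$, and there $d\widehat X_3=\re dz$ and $d\widehat Y_3=\re dw$. Both domains are then tangent at $0$ to the right half-plane. Write
$$\widehat X=\re\int_0^z\Phi(p_1,p_2)\,dz,\qquad \widehat Y=-\re\int_0^w\Phi(q_1,-q_2)\,dw.$$
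By our normalization, $p(0)=(1/a,a)$ and $q(0)=(1/b,b)$ for some $a,b\in\C\setminus\{0\}$.

Identify the horizontal plane with $\C$, and define $\alpha\in(\pi/4,\pi/2)$ by $\cot\alpha=\kappa$. A point lies in $K_\pm$ when its horizontal part makes an angle less than $\alpha$ with $\pm\ii$. By \eqref{eq:dX}, the two traces are tangent at $x$ to $\ii a^2$ and $\ii b^2$. We may rotate the frame by $\pi$ about $e_3$, replace $\widehat Y(w)$ by $\widehat Y(\overline w)$, and change the signs of $p$ and $q$. Since both traces are steep, we can therefore assume that
$$|\arg a|<\alpha/2,\qquad|\arg b|<\alpha/2.$$

\subsubsection{The model neck}

For small $\epsilon>0$ define
$$E(z)=\epsilon\log\frac{1+\epsilon z}{1+\epsilon e^{-1/\epsilon}z},\qquad k(z)=\exp\big(E(z)\log a+E(1/z)\log b\big).$$
The function $E$ is holomorphic on the Riemann sphere outside a compact segment of the negative real axis, with $E(0)=0$ and $E(\infty)=1$. Hence $k(\infty)=a$ and $k(0)=b$. For $\re z\ge0$ one has $0\le\re E\le1$ and $|\im E|\le\pi\epsilon/2$. Moreover $E\to0$ on bounded sets as $\epsilon\to0$. On $\{|\arg z|<\pi\}$ put
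$$\cM(z)=(0,0,2)+\re\int_1^z\Phi\Big(\frac{1+1/z}{k},\ (1-1/z)\,k\Big)\,dz.$$
Then $\cM_3=\re(z+1/z)$, which vanishes on the imaginary axis. Let $h=\cM_1+\ii\cM_2$.

\begin{claim}\label{cl:model}
If $\epsilon$ is small, there are $\alpha'<\alpha$ and $c>0$ such that, for all $y>0$, the number $h(\pm\ii y)$ makes an angle at most $\alpha'$ with $\mp\ii$ and has modulus at least $c(y+1/y)$.
\end{claim}

\begin{proof}
Fix $\alpha'<\alpha$ larger than $\pi/4$, $|\arg a^2|$ and $|\arg b^2|$. By \eqref{eq:dX}, for real $y\ne0$,
\begin{equation}\label{eq:edge}
\frac{d}{dy}h(\ii y)=-\frac{\ii}{2}\Big(1+\frac{\ii}{y}\Big)^2\big(|k|^2+|k|^{-2}\big)\,e^{\ii\arg k^2}.
\end{equation}
At each point of the imaginary axis, one of $z$ and $1/z$ has modulus at most $1$. So the properties of $E$ give, uniformly on that axis as $\epsilon\to0$,
$$|\arg k^2|\le\max\{|\arg a^2|,|\arg b^2|\}+o(1).$$
Choose $y_0$ large and then $\epsilon$ small. By \eqref{eq:edge}, as $y$ runs from $y_0$ to $\infty$, or from $1/y_0$ to $0$, the point $h(\ii y)$ moves in directions within $\alpha'$ of $-\ii$, with speed at least $1+y^{-2}$.

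For $1/y_0\le y\le y_0$, the point $h(\ii y)$ converges as $\epsilon\to0$ to its value for $k\equiv1$, which is $2\log y-\ii(y+1/y)$. This makes an angle less than $\pi/4$ with $-\ii$. The claim for $h(\ii y)$ follows, because a sector of half-angle $\alpha'<\pi/2$ is a convex cone. The argument for $h(-\ii y)$ is the same.
\end{proof}

We fix such an $\epsilon$ for the rest of the proof of the lemma.

\subsubsection{Gluing the two disks}

Apply Proposition \ref{pr:spray} to $\widehat X$ and to $\widehat Y$, with base point $0$ and with the marked points. This gives deformations $p^\lambda,q^\lambda$ and $\widehat X^\lambda,\widehat Y^\lambda$, where $\lambda$ collects both sets of parameters and ranges over a small ball. Note that $p^\lambda(0)=p(0)$ and $q^\lambda(0)=q(0)$.

Let $\delta>0$ be small and $0<\tau\ll\delta$. Put $w=\tau^2/z$, and consider in the $z$-plane the sets
$$\overline\Omega\cap\{|z|\ge\delta\},\qquad
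\Sigma=\Big\{\frac{\tau^2}{2\delta}\le|z|\le2\delta,\ |\arg z|\le\frac{3\pi}4\Big\},\qquad
\{z:\ w\in\overline{\Omega'},\ |w|\ge\delta\}.$$
Enlarge the first and the third by thin neighborhoods, fixed in the variables $z$ and $w$ respectively. On the resulting simply connected region define
\begin{align*}
s_1&=\frac1{k(z/\tau)}\Big(a\,p_1^\lambda(z)+\frac\tau z\,b\,q_1^\lambda(w)\Big),\\
s_2&=k(z/\tau)\Big(\frac{p_2^\lambda(z)}a-\frac\tau z\,\frac{q_2^\lambda(w)}b\Big),\\
F&=F_{\tau,\lambda}=(0,0,2\tau)+\re\int_\tau^z\Phi(s)\,dz.
\end{align*}
For small $\tau$, the singularities of $k(z/\tau)$ lie outside the region.

In $\Sigma$, the pair $s$ differs by $O(\delta)(1+\tau/|z|)$ from the pair which defines $\cM^\tau(z)=\tau\cM(z/\tau)$. The norm of the latter pair is comparable to $1+\tau/|z|$. So $s$ has no zeros in $\Sigma$ if $\delta$ is small.

Write $z=re^{\ii\theta}$ and $\mu=r+\tau^2/r$. Integrate from $z=\tau$, first radially and then along a circle. Since $|\int_\tau^r\mu\,dr/r|\le\mu$, we obtain in $\Sigma$
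\begin{equation}\label{eq:neck}
|F-\cM^\tau|+r|\nabla(F-\cM^\tau)|\le C\delta\mu,\qquad
|\cM^\tau|+r|\nabla\cM^\tau|\le C\mu.
\end{equation}
Here $C$ is independent of $\delta$, $\tau$ and $\lambda$.

Now let $\tau\to0$. Where $|z|$ is bounded below, $s\to p^\lambda$. Where $|w|$ is bounded below, $(z/\tau)s\to(q_1^\lambda,-q_2^\lambda)$, and $\Phi(s)\,dz=-\Phi((z/\tau)s)\,dw$. Thus $F$ is an immersion on the whole region. By \eqref{eq:neck}, $F$ is small wherever $|z|$ and $|w|$ are both small, and this determines the limits of the constants of integration. Therefore
\begin{equation}\label{eq:conv}
F\to\widehat X^\lambda\ \text{ in the variable } z,\qquad F\to\widehat Y^\lambda\ \text{ in the variable } w.
\end{equation}
The convergence is smooth away from $z=0$ and $w=0$ respectively, and it is uniform in $\lambda$.

Let $G_\tau(\lambda)$ be the list of values of $F_{\tau,\lambda}$ at the marked points. By \eqref{eq:conv}, the continuous maps $G_\tau$ converge uniformly to a map $G_0$ which is a submersion at $0$. Restrict $\lambda$ to a subspace on which $G_0$ is a local diffeomorphism. Brouwer's theorem then gives $\lambda_\tau\to0$ with $G_\tau(\lambda_\tau)=G_0(0)$. From now on $\lambda=\lambda_\tau$.

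\subsubsection{Defining the disks $X_j$}

Let $\rho$ be a $C^2$ defining function of $B$, positive inside, with $\nabla\rho(x)=e_3$. By \eqref{eq:neck}, in $\Sigma$ one has
$$\rho\circ F=\mu\,(\cos\theta+O(\delta)),\qquad \partial_\theta(\rho\circ F)=\mu\,(-\sin\theta+O(\delta)).$$
For small $\delta$, it follows that $F^{-1}(S)\cap\Sigma$ consists of two arcs $\theta=\theta_\pm(r)=\pm\pi/2+O(\delta)$, along which $F$ is transverse to $S$. On these arcs $F=\cM^\tau(\pm\ii r)+O(\delta\mu)$. By Claim \ref{cl:model}, their images lie in $K_\mp$ once $\delta$ is small enough. Fix such a $\delta$.

By \eqref{eq:conv} and transversality, these two arcs are continued at one end by an arc of $F^{-1}(S)$ which is $C^1$-close to $\partial\Omega\cap\{|z|\ge\delta\}$. At the other end they are continued by an arc which is $C^1$-close, in the variable $w$, to $\partial\Omega'\cap\{|w|\ge\delta\}$. The four arcs bound a Jordan domain $\Omega_\tau$ of class $C^2$.

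The last of these arcs shrinks to $z=0$, so $\partial\Omega_\tau\to\partial\Omega$ as parametrized curves. By (R1), the Riemann maps $\varphi_\tau$ of $\Omega_\tau$, suitably normalized, converge uniformly to the map $\varphi$ belonging to $X$. Set $X_j=F\circ\varphi_\tau$ along a sequence $\tau\to0$.

Statements (a.1) and (a.2) follow from \eqref{eq:conv}. Statement (a.3) follows from the position of the two arcs in $\Sigma$ and the bound $|F|\le2C\mu$. Statement (a.4) holds by the choice of $\lambda_\tau$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:uncross}}

Lemma \ref{lem:bridge} does not prevent the trace from crossing itself near the neck. We enclose these intersections in small boxes and disregard them.

\subsubsection{Diagrams and surgery}

Let $\gamma$ be the trace of an admissible disk. A \emph{box} is a closed topological disk $Q\subset S$, with piecewise $C^1$ boundary, such that:
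\begin{itemize}
\item $\gamma^{-1}(Q)$ is a single closed arc, whose interior is mapped into the interior of $Q$;
\item the endpoints of this arc are mapped to distinct smooth points of $\partial Q$, where $\gamma$ is transverse to $\partial Q$.
\end{itemize}
A \emph{diagram} of $\gamma$ is a finite family of disjoint boxes, outside which $\gamma$ has only finitely many multiple points, with pairwise transverse strands. These points are the \emph{crossings} of the diagram. The diagram is \emph{generic} if all its crossings are double points. A diagram persists under $C^1$-small perturbations, provided that the strands at each crossing of higher multiplicity remain concurrent.

Suppose we are given a diagram, a crossing $x$, a strand through $x$ with parameter $\zeta_0$, and a $C^2$ Jordan curve $C\subset S$ through $x$. Assume that:
\begin{enumerate}[\rm (S1)]
\item $C$ misses the boxes and meets $\gamma$ only at crossings. At those other than $x$, it is transverse to all strands.
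\item In some frame at $x$, the chosen strand and $C$ are steep, and the other strands through $x$ are shallow.
\end{enumerate}

\begin{claim}[Surgery]\label{cl:surgery}
There is an admissible disk whose diagram is obtained from $\gamma\cup C$ by the following change, up to an arbitrarily $C^1$-small perturbation. In an arbitrarily small neighborhood of $x$, the two steep strands are replaced by two new boxes. One box joins their halves in $K_+$, and the other joins their halves in $K_-$. The shallow strands remain concurrent and pass between the boxes. All other crossings of $\gamma\cup C$ persist, and none is created.

Given a small enough neighborhood $V$ of $\zeta_0$ in $\Db$, the new disk can be taken arbitrarily close to the old one outside $V$, while the image of $V\cap\T$ lies in a prescribed neighborhood of $C$.
\end{claim}

\begin{proof}
Let $\Delta\subset S$ be the graph over a small round disk centered at $x$ in the tangent plane. Choose it so that $\gamma\cup C$ meets $\Delta$ only in the strands through $x$. We also require these strands to cross $\partial\Delta$ transversely at distinct points, and their tangent directions to be steep, or shallow, throughout $\Delta$.

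By Theorem \ref{th:plateau} and Proposition \ref{pr:cut}, $C$ is a $C^1$ limit of traces $\beta$ of admissible disks. By Proposition \ref{pr:move}(a), we can move the strands of each crossing lying on $C$ to a common nearby point of $\beta$, leaving the other crossings fixed. Recenter the frame and $\Delta$ at the new position of $x$. If $\beta$ is close enough to $C$, the properties of $\Delta$ still hold, and so does (S1) outside $\Delta$.

Apply Lemma \ref{lem:bridge}, with $R$ much smaller than the radius of $\Delta$. Mark all parameters of $\gamma$ and $\beta$ at crossings, except the two being joined. By (a.2) and (a.4), the shallow strands still pass through $x$, and inside $\Delta$ they meet $\overline{K_\pm}$ only at $x$. By (a.2) and (a.3), the rest of the new trace in $\Delta$ consists of one arc in $K_+$ and one in $K_-$. Their endpoints on $\partial\Delta$ are transverse and distinct. For small $c>0$, the sets
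$$\Delta\cap\overline{K_\pm}\cap\{|x_2|\ge c\}$$
are the required boxes. The remaining assertions follow from (a.1), (a.2) and (a.4).
\end{proof}

\subsubsection{Erasing a loop}

A \emph{simple loop} of a diagram is an arc $[s,s']\subset\T$ such that $\gamma(s)=\gamma(s')$ is a crossing and no other crossing has two parameters in $[s,s']$. Replacing the trace inside each box by a simple arc turns $\gamma|_{[s,s']}$ into a Jordan curve. When we speak of following a loop, we mean following this curve at a small distance, going around its boxes.

\begin{claim}\label{cl:erase}
Suppose that $X$ has a generic diagram whose boxes have diameter less than $\epsilon$, and let $[s,s']$ be a simple loop. Let $t_1,\dots,t_l$ be the parameters outside $[s,s']$ at which the trace crosses the loop. Let $V$ be a small enough neighborhood of $\{s',t_1,\dots,t_l\}$ in $\Db$. Then there is an admissible disk $X'$, with trace $\gamma'$ and a generic diagram, such that:
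\begin{enumerate}[\rm ({c}.1)]
\item its crossings correspond exactly to the old crossings not lying on the loop, and their parameters are displaced arbitrarily little;
\item the old boxes are kept, and the new ones have arbitrarily small total diameter;
\item $|X'-X|<\epsilon$ outside $V$;
\item $\gamma'(V\cap\T)\subset N_{2\epsilon}(\gamma([s,s']))$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $L$ be the Jordan curve given by the loop, and put $x=\gamma(s)$. Let $b_i=\gamma(t_i)$, numbered in the order in which $L$ meets them.

Draw the strand at $s$ as running north through $x$, and the strand at $s'$ as running east. Then $L$ leaves $x$ to the north and returns from the west. The southern and eastern half-strands lie in the same component of $S\setminus L$, which we call the outer side. The rest of the trace joins these two half-strands, so $l$ is even.

\smallskip\noindent\emph{Step 1: turning the loop into a finger.}
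Choose a $C^2$ Jordan curve $C_0$ as follows. It leaves $x$ into the northeast quadrant and follows $L$ on the outer side. At each $b_i$ it passes to the other side of $L$, crossing $L$ transversely at the point $b_i$ itself. As $l$ is even, it ends on the outer side, and it returns to $x$ through the southwest quadrant. It is transverse to both strands at $x$, and it meets $\gamma$ only at $x,b_1,\dots,b_l$.

We make the angle between $C_0$ and $L$ at each $b_i$ so small that, in some frame at $b_i$, both are shallow and the strand at $t_i$ is steep. At $x$, take the $x_1$-axis tangent to the strand at $s$, and take $\kappa$ small. Then $C_0$ and the strand at $s'$ are steep. Apply Claim \ref{cl:surgery} to these two.

One new box joins the western half-strand to the southwest end of $C_0$. The other joins the northeast end of $C_0$ to the eastern half-strand. So the new trace runs along $L$ through $b_1,\dots,b_l$, turns in the first box, and runs back along $C_0$ through $b_l,\dots,b_1$. It then passes through the second box and continues as before. The crossing $x$ has disappeared, and each $b_i$ has become a triple point. If $l=0$, we are done.

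\smallskip\noindent\emph{Step 2: leading a strand around the tip.}
Let $\Lambda$ be the part of the new trace between its passages through $b_l$ along $L$ and along $C_0$. This is a simple loop on which there is no other crossing. Its two ends leave $b_l$ as shallow half-strands, on the same side of the steep third strand.

Choose a $C^2$ Jordan curve $C$ which is tangent to the third strand at $b_l$ and follows $\Lambda$ on its outer side. Near $b_l$, its two halves lie in the two sectors between the third strand and the ends of $\Lambda$. We can arrange that $C$ meets the trace only at $b_l$. Apply Claim \ref{cl:surgery} to $C$ and the third strand.

That strand now goes around $\Lambda$ along $C$ and no longer passes through $b_l$. The two shallow strands pass between the new boxes. Thus $b_l$ is a double point, and $\Lambda$ is still a simple loop with no other crossing on it.

\smallskip\noindent\emph{Step 3: removing the tip.}
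Apply Step 1 to $\Lambda$. No strand crosses $\Lambda$, so this removes $b_l$ and creates no crossing. The remaining triple points do not interfere, because Claim \ref{cl:surgery} preserves them.

\smallskip
The part of the trace between its passages through $b_{l-1}$ along $L$ and along $C_0$ is now a simple loop with no other crossing on it. We repeat Steps 2 and 3 at $b_{l-1},\dots,b_1$. After $2l+1$ surgeries in all, (c.1) holds.

Each surgery takes place near some $t_i$, or in the small arc of parameters near $s'$ that was created in Step 1. All the auxiliary Jordan curves can be drawn arbitrarily close to the union of $\gamma([s,s'])$ and its boxes. Hence (c.2), (c.3) and (c.4) follow from Claim \ref{cl:surgery}.
\end{proof}

\subsubsection{Defining the disk $\widetilde X$}

By Proposition \ref{pr:move}(b), we may assume that $\gamma$ is generic, so that it has a generic diagram without boxes. If $\cP$ is given, a small rotation of $\D$ ensures that no parameter of a crossing is an endpoint of an arc of $\cP$. These changes are uniformly as small as we wish.

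Let $n$ be the number of crossings. We shall apply Claim \ref{cl:erase} at most $n$ times, with $\epsilon$ much smaller than $\eta/(n+1)$. We keep the total diameter of the boxes below $\epsilon$, and we keep the sets $V$ disjoint from $K$. Then (b.1) will hold.

Let $J\subset\T$ be a closed arc whose endpoints are not parameters of crossings. If some crossing has both parameters in $J$, then $J$ contains a simple loop, and we erase it. Each erasure decreases the number of crossings. So after finitely many erasures no crossing has both parameters in $J$. We call this \emph{clearing} $J$. By (c.3) and (c.4), up to an error of $2\epsilon$ per erasure, clearing $J$ has two properties:
\begin{itemize}
\item it changes the trace only near parameters of crossings which involve $J$;
\item the new values there lie in the previous image of $J$.
\end{itemize}

If no partition is given, we clear one arc containing the parameters of all crossings.

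Suppose now that $\cP=\{I_i\}_{i\in\mathbb Z/3m}$ is given. The two parameters of any crossing lie in the same arc or in adjacent arcs. By (c.1), this remains true throughout the process. We proceed in three rounds. In round $r=0,1,2$, we clear the arcs $I_i\cup I_{i+1}$ with $i\equiv r\pmod3$.

Apart from the small errors, clearing $I_i\cup I_{i+1}$ affects only $I_{i-1},\dots,I_{i+2}$. In particular it does not affect the other arcs cleared in the same round. So after one round, the image of each $I_j$ lies close to the previous image of $I_{j-2}\cup\dots\cup I_{j+2}$. After three rounds no crossing is left, and the image of $I_j$ lies close to $\gamma(I_j^*)$. The accumulated error is at most $2n\epsilon$. This proves (b.3).

In both cases we have reached an admissible disk $\widetilde X$ whose diagram has no crossings. Let $\widetilde\cP$ consist of the preimages of the boxes, together with a subdivision of the rest of $\T$ into arcs whose images have length less than $\eta'$. Then $\widetilde\cP$ is separating. If $\ell$ is the length of $\widetilde\gamma$, the sum in (b.2) is at most $\epsilon+\ell(\eta')^{\eta}$. So (b.2) holds for small $\eta'$. \hfill$\square$

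\section{Proof of the main Theorems}\label{sec:main}

Theorems A and B both follow from the next result.

\begin{theorem}\label{th:main}
Let $F$ be a disk in $B$, let $K\subset\D$ be compact, and let $\epsilon>0$. There is a disk $X$ in $B$ such that:
\begin{enumerate}[\rm (a)]
\item $X|_\D$ is complete;
\item $X|_\T$ is injective, and $X(\T)$ has Hausdorff dimension one;
\item $|X-F|<\epsilon$ on $K$.
\end{enumerate}
If $F|_\T$ is injective, one can arrange that $|X-F|<\epsilon$ on all of $\Db$.
\end{theorem}

\begin{proof}
We construct admissible disks $X_n$ with traces $\gamma_n$, partitions $\cP_n$ separating for $\gamma_n$, radii $r_n\nearrow1$, and numbers $\epsilon_n>0$. Write
$$d_n=\max_{I\in\cP_n}\diam\gamma_n(I),\qquad K_n=\{|\zeta|\le(1+r_n)/2\}.$$
We require the following for $n\ge0$.
\begin{enumerate}[\rm (A$_n$)]
\item The intrinsic distance for $X_n$ from $0$ to $\{|\zeta|=r_n\}$ is greater than $n$.
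\item Every harmonic map within $2\epsilon_n$ of $X_n$ on $K_n$ is an immersion on $\{|\zeta|\le r_n\}$ and satisfies (A$_n$).
\item The images under $\gamma_n$ of nonadjacent arcs of $\cP_n$ are more than $4\epsilon_n$ apart. Moreover $\epsilon_n\cdot\#\cP_n<1$, and $\epsilon_n<\epsilon_{n-1}/4$ if $n\ge1$.
\item $|X_{n+1}-X_n|<\epsilon_n$ on $K_n$.
\item $\gamma_{n+1}(I)\subset N_{\epsilon_n}(\gamma_n(I^*))$ for all $I\in\cP_n$.
\item $d_{n+1}<\epsilon_n/28$, and $\sum_{I\in\cP_{n+1}}(\diam\gamma_{n+1}(I))^{1+\epsilon_n}<1$.
\end{enumerate}

To start, approximate $F$ by Proposition \ref{pr:cut} and apply Lemma \ref{lem:uncross}. This gives $X_0$ and $\cP_0$ with $|X_0-F|<\epsilon/4$ on $K$. If $F|_\T$ is injective, we start differently. We choose $\cP_0$ so fine that its arcs have images under $F$ of diameter less than $\epsilon/30$. It is separating for $F|_\T$. Proposition \ref{pr:cut} then gives $X_0$ such that $\cP_0$ is separating for $\gamma_0$, $d_0<\epsilon/28$, and $|X_0-F|<\epsilon/4$ on $\Db$. In either case, take $r_0$ with $K\subset K_0$, and take $\epsilon_0<\epsilon/4$ so small that (B$_0$) and (C$_0$) hold.

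Suppose that $X_n$, $\cP_n$, $r_n$ and $\epsilon_n$ are given. By Theorem \ref{th:adfl}(b), there is a complete disk within $\epsilon_n/4$ of $X_n$ on $\Db$. Choose $r_{n+1}>(1+r_n)/2$ such that this disk satisfies (A$_{n+1}$). By Proposition \ref{pr:cut}, there is an admissible disk within $\epsilon_n/2$ of $X_n$ which still satisfies (A$_{n+1}$). By (C$_n$), the partition $\cP_n$ is separating for its trace.

Apply Lemma \ref{lem:uncross} to this disk, with $\cP_n$, the compact set $K_{n+1}$, and a number $\eta<\epsilon_n/28$ small enough to preserve (A$_{n+1}$). We obtain $X_{n+1}$ and $\cP_{n+1}$ satisfying (D$_n$), (E$_n$) and (F$_n$). Finally, choose $\epsilon_{n+1}$ so that (B$_{n+1}$) and (C$_{n+1}$) hold. This completes the recursion.

By (E$_n$) and the maximum principle, $|X_{n+1}-X_n|\le7d_n+\epsilon_n$ on $\Db$. For $n\ge1$ this is less than $\epsilon_{n-1}/2$. So $X_n$ converges uniformly on $\Db$ to a continuous map $X$, conformal and harmonic on $\D$, and $|X-X_{n+1}|<\epsilon_n$. With $\gamma=X|_\T$, we have $\gamma(\T)\subset S$ and
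\begin{equation}\label{eq:limit}
|X-X_n|<2\epsilon_n\ \text{ on }K_n,\qquad
\gamma(I)\subset N_{2\epsilon_n}(\gamma_n(I^*))\ \text{ for all } I\in\cP_n.
\end{equation}
We now check the properties of $X$.

\begin{itemize}
\item \emph{$X$ is a complete disk in $B$.} This follows from \eqref{eq:limit} and the properties (B$_n$).

\item \emph{$\gamma$ is injective.} Suppose that $\gamma(s)=\gamma(s')$ with $s\ne s'$. Let $I,I'\in\cP_n$ contain $s$ and $s'$. By \eqref{eq:limit} and (C$_n$), some arc of $I^*$ is equal or adjacent to some arc of $(I')^*$. So one of the two arcs of $\T$ joining $s$ to $s'$ is covered by at most $14$ consecutive arcs of $\cP_n$. By \eqref{eq:limit}, its image under $\gamma$ has diameter at most $26d_n+4\epsilon_n$, which tends to zero. The same one of the two arcs occurs for infinitely many $n$. Then $\gamma$ is constant on it, contradicting \eqref{eq:arc}.

\item \emph{$\gamma(\T)$ has Hausdorff dimension one.} Fix $\sigma>1$. For $I\in\cP_n$, \eqref{eq:limit} gives
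$$\diam\gamma(I)\le4\epsilon_n+\sum_{I'\in\cP_n,\ I'\subset I^*}\diam\gamma_n(I').$$
By (F$_{n-1}$) and (C$_n$), for large $n$ we get
$$\sum_{I\in\cP_n}(\diam\gamma(I))^\sigma\le14^\sigma(4^\sigma+13).$$
The diameters tend to zero, so $\gamma(\T)$ has finite $\sigma$-dimensional measure. A Jordan curve has dimension at least one.

\item \emph{$X$ approximates $F$.} On $K$ we have $|X-F|<2\epsilon_0+\epsilon/4<\epsilon$. In the injective case, $|X-F|\le7d_0+2\epsilon_0+\epsilon/4<\epsilon$ on $\Db$.\qedhere
\end{itemize}
\end{proof}

The second assertion of Theorem B is contained in Theorem \ref{th:main}. The first follows by applying Theorem \ref{th:adfl}(a) and then Theorem \ref{th:main}. Uniform approximation on $\Db$ does require a hypothesis on the trace, because a transverse crossing on $S$ persists under uniformly small perturbations. The next corollary is Theorem A.

\begin{corollary}\label{co:plateau}
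Let $\Gamma:\T\to S$ be a Jordan curve and let $\epsilon>0$. There are a complete disk $X$ in $B$ and a homeomorphism $\psi$ of $\T$ such that $X|_\T$ is injective, $X(\T)$ has Hausdorff dimension one, and $|X\circ\psi-\Gamma|<\epsilon$ on $\T$.
\end{corollary}

\begin{proof}
Approximate $\Gamma$ uniformly by a $C^2$ Jordan curve in $S$. Span this curve by a disk, using Theorem \ref{th:plateau}, and apply the last assertion of Theorem \ref{th:main}.
\end{proof}

\begin{corollary}\label{co:smooth}
Every bounded domain $G\subset\R^3$ with $C^2$ boundary contains a complete properly immersed minimal disk which extends continuously to $\Db$ and is bounded by a Jordan curve in $\partial G$.
\end{corollary}

\begin{proof}
At a point of $\partial G$ farthest from the origin, the principal curvatures are positive. So $G$ coincides, in a small ball $U$ about this point, with a bounded strictly convex $C^2$ domain $B$. Apply Corollary \ref{co:plateau} to a Jordan curve in $U\cap\partial B$, with $\epsilon$ small. The resulting disk has its trace in $U$. By the convex hull property it lies in $U$, and hence it is proper in $G$.
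\end{proof}

\end{document}
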